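\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Shapira--Yuster Theorem\\ on Blowups of a Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random graph of triangle density $\gamma$ has $K_{t,t,t}$-density about $\gamma^{t^2}$. Shapira and Yuster proved that {\em every} large graph of triangle density $\gamma$ has $K_{t,t,t}$-density at least $\gamma^{(1+\delta)t^2}$ for some $2 \leq t \leq T(\gamma,\delta)$. Their proof combines the strong regularity lemma with the Bollob\'as--Erd\H{o}s--Simonovits theorem.

We give a short and self-contained proof, whose only tools are the inequalities of H\"older and Jensen and the pigeonhole principle. It applies to graphs of every order and gives an explicit value of $T$. We also show that $t$ must be allowed to depend on the graph.
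\end{abstract}

\section{Introduction}\label{intro}

Many questions in extremal graph theory ask how many copies of one graph are forced by a given number of copies of another. The basic example is the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, in which many edges force many complete bipartite graphs. This paper concerns the next case, in which many triangles force many complete tripartite graphs.

We first fix some notation. For graphs $H$ and $G$, the {\em $H$-density} $d_H(G)$ is the probability that a uniformly random map $V(H) \to V(G)$ sends every edge of $H$ to an edge of $G$. The {\em $t$-blowup} of $H$ has $t$ independent copies of each vertex of $H$, two copies being adjacent when their originals are. Thus $K_{t,t}$ and $K_{t,t,t}$ are the $t$-blowups of an edge and of a triangle.

A graph of edge density $p$ has $K_{t,t}$-density at least $p^{t^2}$, so the random graph is asymptotically extremal for blowups of an edge. This fact is central to the theory of quasi-random graphs \cite{CGW}. For triangles, the convexity argument behind it gives only $d_{K_{t,t,t}}(G) \geq \gamma^{t^3}$ when $d_{K_3}(G) \geq \gamma$, while the random graph $G(n,\gamma^{1/3})$ has $K_{t,t,t}$-density $\gamma^{t^2}+o(1)$. This gap led Shapira and Yuster \cite{SY} to the following question.

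\begin{prob}\label{mainprob}
If $d_{K_3}(G) \geq \gamma$, must $d_{K_{t,t,t}}(G)$ be nearly as large as $\gamma^{t^2}$?
\end{prob}

\subsection{The main results}

The main theorem of \cite{SY} gives a positive answer for at least one bounded value of $t$.

\begin{theo}[Shapira--Yuster \cite{SY}]\label{maintheo}
Let $0<\gamma,\delta<1$. There is $T=T(\gamma,\delta)$ such that every graph $G$ with $d_{K_3}(G) \geq \gamma$ satisfies
$$
d_{K_{t,t,t}}(G) \geq \gamma^{(1+\delta)t^2}
$$
for some integer $2 \leq t \leq T$.
\end{theo}

In \cite{SY} the graph is assumed to be large, and densities are taken up to an additive $o(1)$. That version follows by applying the statement above with $\gamma^{1+\delta/3}$ and $\delta/3$. Indeed, $(1+\delta/3)^2<1+\delta$ and $t$ is bounded, so there is room for all the $o(1)$ terms.

The proof in \cite{SY}, which is the only one we know of, uses the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, counting lemmas for regular triples, and the quantitative Erd\H{o}s--Stone theorem of Bollob\'as, Erd\H{o}s and Simonovits \cite{BES}. Our proof uses none of these, and involves no vertex partitions or graph limits. We prove the following explicit estimate, from which Theorem \ref{maintheo} follows in a few lines.

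\begin{theo}\label{explicit}
Let $0<\gamma<1$. Every graph $G$ with $d_{K_3}(G) \geq \gamma$ satisfies
$$
d_{K_{t,t,t}}(G) \geq \left(\frac{\gamma}{8\ln(2/\gamma)}\right)^{t^2}
$$
for some integer $2 \leq t \leq (2/\gamma)^{145/\gamma^2}$.
\end{theo}

In particular, when $\gamma$ is small in terms of $\delta$, one can take $T=(2/\gamma)^{145/\gamma^2}$ in Theorem \ref{maintheo}. The value of $T$ in \cite{SY} comes from iterating the regularity lemma.

\subsection{Related work}

The bounds known for {\em every} $t$ are much weaker. Alon (see \cite{SY}) obtained $d_{K_{t,t,t}}(G) \geq \gamma^{t^2/\gamma^2}$, and a short recent argument of Mubayi \cite{M}, based on H\"older's inequality, gives $2^{-3t^2/\gamma}$. Such bounds are closely tied to Nikiforov's theorem \cite{N} that an $n$-vertex graph of triangle density $\gamma$ contains a $K_{t,t,t}$ with $t \geq c(\gamma)\log n$. Fox, Wigderson and Zhou \cite{FWZ} showed that one can take $c(\gamma)=\gamma^{1/2+o(1)}$. In all these results the loss is polynomial in $1/\gamma$ and occurs in the exponent, so they do not give Theorem \ref{maintheo}.

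Several of our steps have earlier sources. Nikiforov \cite{N} already keeps the edges that lie in many triangles, finds a complete bipartite graph among them, and applies the K\H{o}v\'ari--S\'os--Tur\'an count to a matching in it. Lemma \ref{holder} is a standard consequence of the weak norming property of $K_{s,s}$ (see Hatami \cite{H}), and \cite{M} uses a higher-dimensional form of it. Stopping at a scale where a bounded quantity hardly grows is the principle behind \cite{AFKS}. The final passage to a tensor power is taken from \cite{SY}. Our contribution is the second moment argument of Lemma \ref{key}, which turns Nikiforov's construction into a nearly optimal count.

\subsection{Organization}

Section \ref{proofs} contains the complete proofs of Theorems \ref{maintheo} and \ref{explicit}. Section \ref{open}, which is not needed for these proofs, shows that $t$ cannot be chosen in advance and mentions some open problems.

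\section{Counting Balanced Blowups}\label{proofs}

\subsection{Background on bipartite densities}

For a graph $F$ and a positive integer $s$, put
$$
\rho_s=\rho_s(F)=d_{K_{s,s}}(F)^{1/s^2}\;.
$$
These numbers are the {\em grid norms} of $F$, in the terminology of \cite{KLM}. We need one fact about them.

\begin{lemma}\label{holder}
If $H$ is a subgraph of $K_{s,s}$, then $d_H(F) \leq \rho_s^{e(H)}$. In particular, $d_{K_2}(F) \leq \rho_s \leq 1$.
\end{lemma}

\paragraph{Proof:} Isolated vertices do not affect densities, so we may assume that each side of $H$ has $s$ vertices. Let $a_1,\ldots,a_s$ be the degrees on the second side. Map the first side to $V(F)$ at random, and let $D_j$ be the fraction of vertices of $F$ adjacent to the images of all the neighbors of the $j$th vertex of the second side. By H\"older's inequality,
$$
d_H(F)=\E\prod_{j=1}^s D_j \leq \prod_{j=1}^s \left(\E D_j^s\right)^{1/s}=\prod_{j=1}^s d_{K_{a_j,s}}(F)^{1/s}\;.
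$$
Now let $D$ be the fraction of vertices adjacent to all of $s$ independent random vertices. For $0 \leq a \leq s$, Jensen's inequality gives $d_{K_{a,s}}(F)=\E D^a \leq (\E D^s)^{a/s}=\rho_s^{as}$. Hence $d_H(F) \leq \rho_s^{a_1+\cdots+a_s}$. \qed

\subsection{The idea and the obstacle}

Let $G$ have $n$ vertices, and let $F$ be a subgraph of density $p$, each of whose edges lies in at least $\alpha n$ triangles of $G$. We can arrange that $\alpha p$ is about $\gamma$. We would then like to find a set of copies of $K_{t,t}$ of density about $p^{t^2}$, each with about $\alpha^t n$ common neighbors.

To find one such copy, take a $K_{q,q}$ in $F$ with $q \approx 2t/\alpha$. A random vertex forms a triangle with an $\alpha$ fraction of the edges of a perfect matching in it, on average. So some $t$ of these edges have at least $(\alpha/2)^t n$ common neighbors. The obstacle is that many copies of $K_{q,q}$ may lead to the same $K_{t,t}$, and the trivial bound on this overcounting leaves us with density $p^{q^2}$ rather than $p^{t^2}$.

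We therefore count {\em pairs} of copies of $K_{q,q}$ that share a $K_{t,t}$. Such a pair is a bipartite graph with $2q^2-t^2$ edges, so Lemma \ref{holder} bounds its density in terms of $\rho_{2q}$. If $\rho_{2q}$ is close to $\rho_q$, this bound is what we need. Since all the $\rho_s$ lie between $p$ and $1$, this must happen for some bounded $q$.

\subsection{Two lemmas}

The first lemma is the counting argument of \cite{KST}. Events $A_1,\ldots,A_q$ are {\em exchangeable} if permuting them does not change the joint distribution of their indicators.

\begin{lemma}\label{kst}
Let $A_1,\ldots,A_q$ be exchangeable events of probability at least $\alpha$, and let $1 \leq t \leq \alpha q/2$. Then $\Pr(A_1 \cap \cdots \cap A_t) \geq (\alpha/2)^t$.
\end{lemma}

\paragraph{Proof:} Let $X$ be the number of events that occur, so that $\E X \geq \alpha q$. By exchangeability and Jensen's inequality,
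$$
\Pr(A_1 \cap \cdots \cap A_t)=\frac{\E\binom{X}{t}}{\binom{q}{t}} \geq \E\left[\left(\frac{\max\{X-t,0\}}{q}\right)^t\right] \geq \left(\alpha-\frac{t}{q}\right)^t \geq \left(\frac{\alpha}{2}\right)^t\;.
$$
\qed

\bigskip

The second lemma is the main step.

\begin{lemma}\label{key}
Let $0<\alpha \leq 1$, let $G$ be a graph on $n$ vertices, and let $F$ be a spanning subgraph of $G$ with $d_{K_2}(F)=p>0$. Suppose that every edge of $F$ lies in at least $\alpha n$ triangles of $G$. Then there is an integer $2 \leq t \leq 2p^{-18/\alpha^2}$ such that
$$
d_{K_{t,t,t}}(G) \geq (\alpha p/4)^{t^2}\;.
$$
\end{lemma}

\paragraph{Proof:} Write $\rho_s=\rho_s(F)$ and $k=\lceil 2/\alpha \rceil \leq 3/\alpha$. By Lemma \ref{holder}, the quantity $\rho_{kt}^{2k^2}$ always lies between $p^{2k^2}$ and $1$, so it cannot keep doubling as $t$ runs through $2,4,8,\ldots$. Let $t$ be the first term of this sequence for which, with $q=kt$, we have
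\begin{equation}\label{plateau}
\rho_{2q}^{2k^2} \leq 2\rho_{q}^{2k^2}\;.
\end{equation}
The quantity doubled at each earlier step, so $(t/2)p^{2k^2} \leq 1$. Hence $t \leq 2p^{-18/\alpha^2}$.

Call a sequence of vertices $(x_1,y_1,\ldots,x_s,y_s)$, not necessarily distinct, {\em complete} if $x_iy_j \in E(F)$ for all $i,j \leq s$. For a sequence $u=(x_1,y_1,\ldots,x_t,y_t)$, define three numbers:
\begin{itemize}
\item $f(u)$ is $1$ if $u$ is complete, and $0$ otherwise.
\item $g(u)$ is the probability that appending $2(q-t)$ independent random vertices to $u$ gives a complete sequence. Note that $g=fg$.
\item $h(u)$ is the fraction of vertices that are adjacent in $G$ to all the entries of $u$.
\end{itemize}
Taking expectations over a uniformly random $u$, we have
\begin{equation}\label{moments}
\E[fh^t] \leq d_{K_{t,t,t}}(G)\;, \qquad \E g=\rho_q^{q^2}\;, \qquad \E[g^2] \leq \rho_{2q}^{2q^2-t^2}\;.
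\end{equation}
The first two follow from the definitions. For the third, $\E[g^2]$ is the density in $F$ of two copies of $K_{q,q}$ glued along a $K_{t,t}$. This is a subgraph of $K_{2q,2q}$ with $2q^2-t^2$ edges, so Lemma \ref{holder} applies.

Now pick $(x_1,y_1,\ldots,x_q,y_q)$ uniformly among the complete sequences of length $2q$, and pick an independent random vertex $z$. Let $A_i$ be the event that $z$ is adjacent in $G$ to both $x_i$ and $y_i$. These events are exchangeable, since permuting the pairs $(x_i,y_i)$ preserves completeness. Each has probability at least $\alpha$, since $x_iy_i \in E(F)$. The first $2t$ entries equal $u$ with probability proportional to $g(u)$, so Lemma \ref{kst} gives
$$
\frac{\E[gh]}{\E g}=\Pr(A_1 \cap \cdots \cap A_t) \geq (\alpha/2)^t\;.
$$
As $t \geq 2$, Jensen's inequality with weights $g/\E g$ gives $\E[gh^{t/2}] \geq (\alpha/2)^{t^2/2}\,\E g$. By the Cauchy--Schwarz inequality,
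$$
(\alpha/2)^{t^2}(\E g)^2 \leq \left(\E[g \cdot fh^{t/2}]\right)^2 \leq \E[g^2]\;\E[fh^t]\;.
$$
Substituting (\ref{moments}), and then using (\ref{plateau}) and $\rho_{2q} \geq p$, we conclude that
$$
d_{K_{t,t,t}}(G) \geq \left(\frac{\alpha}{2}\right)^{t^2}\frac{\rho_q^{2q^2}}{\rho_{2q}^{2q^2-t^2}}
=\left(\frac{\alpha}{2}\cdot\rho_{2q}\cdot\frac{\rho_q^{2k^2}}{\rho_{2q}^{2k^2}}\right)^{t^2} \geq \left(\frac{\alpha p}{4}\right)^{t^2}\;.
$$
\qed

\subsection{Proofs of Theorems \ref{maintheo} and \ref{explicit}}

\paragraph{Proof of Theorem \ref{explicit}:} Let $G$ have $n$ vertices. For $0<\alpha \leq 1$, let $F_\alpha$ be the spanning subgraph formed by the edges that lie in at least $\alpha n$ triangles, and put $p(\alpha)=d_{K_2}(F_\alpha)$. An edge lying in $\beta n$ triangles belongs to $F_\alpha$ exactly when $\alpha \leq \beta$, so
$$
\gamma \leq d_{K_3}(G)=\int_0^1 p(\alpha)\,d\alpha \leq \frac{\gamma}{2}+\int_{\gamma/2}^1 \alpha p(\alpha)\,\frac{d\alpha}{\alpha}\;.
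$$
Hence some $\alpha \geq \gamma/2$ satisfies
$$
\alpha p(\alpha) \geq \frac{\gamma}{2\ln(2/\gamma)}\;.
$$
Lemma \ref{key}, applied to $F_\alpha$, gives the required density. Since $p(\alpha) \geq \gamma^2/4$, it gives it for some $2 \leq t \leq 2(4/\gamma^2)^{72/\gamma^2} \leq (2/\gamma)^{145/\gamma^2}$. \qed

\paragraph{Proof of Theorem \ref{maintheo}:} Choose a positive integer $r=r(\gamma,\delta)$ with $8\ln(2/\gamma^r) \leq \gamma^{-\delta r}$. This is possible because the left side is linear in $r$ and the right side is exponential. Let $G'$ be the graph on $V(G)^r$ in which two tuples are adjacent if they are adjacent in $G$ in every coordinate. The coordinates of a random map into $V(G')$ are independent, so $d_H(G')=d_H(G)^r$ for every $H$. In particular $d_{K_3}(G') \geq \gamma^r$. By Theorem \ref{explicit}, there is an integer $2 \leq t \leq T:=(2/\gamma^r)^{145/\gamma^{2r}}$ with
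$$
d_{K_{t,t,t}}(G)^r=d_{K_{t,t,t}}(G') \geq \left(\frac{\gamma^r}{8\ln(2/\gamma^r)}\right)^{t^2} \geq \gamma^{r(1+\delta)t^2}\;.
$$
Taking $r$th roots completes the proof. \qed

\section{Concluding Remarks and Open Problems}\label{open}

\begin{itemize}

\item The value of $t$ chosen in (\ref{plateau}) depends on the graph, and this cannot be avoided. The construction below adapts the idea of Ma, Shen and Xie \cite{MSX}, in the Gaussian form of Hunter, Milojevi\'c and Sudakov \cite{HMS}, that geometry in dimension of order $t^2$ can make dense subgraphs of order $t$ rare.

\begin{prop}\label{nofixed}
There are $0<\gamma,\delta<1$ such that for every $t \geq 2$ there are arbitrarily large graphs $G$ with $d_{K_3}(G) \geq \gamma$ and $d_{K_{t,t,t}}(G)<\gamma^{(1+\delta)t^2}$.
\end{prop}

\paragraph{Proof:} Put $p=10^{-6}$ and $m=100t^2$. Give the $n$ vertices independent standard Gaussian vectors $\xi_i \in \mathbb{R}^m$, and set $W_{ij}=p\exp(-\langle \xi_i,\xi_j\rangle/\sqrt{m})$. Given the vectors, join each pair $ij$ independently with probability $\min\{1,W_{ij}\}$. As $n \to \infty$, the density of a fixed graph $H$ converges in probability to $\E\prod_{ij \in E(H)}\min\{1,W_{ij}\}$ (see \cite{LS}). If $H$ has adjacency matrix $A$ and $I+A/\sqrt{m}$ is positive definite, then Gaussian integration gives
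$$
\E\prod_{ij \in E(H)}W_{ij}=p^{e(H)}\det(I+A/\sqrt{m})^{-m/2}\;.
$$
The nonzero eigenvalues of $K_{t,t,t}$ are $2t,-t,-t$. Its limiting density is therefore at most $p^{3t^2}(0.972)^{-50t^2}<(p^3e^{1.42})^{t^2}$.

For the triangle, write $v=1/\sqrt{m} \leq 1/20$. The same formula gives
$$
\E[W_{12}W_{13}W_{23}]=p^3(1-3v^2+2v^3)^{-1/(2v^2)} \geq p^3e^{3/2-v} \geq p^3e^{1.45}\;.
$$
To account for the truncation, note that $\prod\min\{1,W_{ij}\} \geq (1-\sum W_{ij})\prod W_{ij}$, and that H\"older's inequality gives
$$
\E[W_{12}^2W_{13}W_{23}] \leq \E[W_{12}^4]=p^4(1-16/m)^{-m/2} \leq p^4e^9\;.
$$
The limiting triangle density is thus at least $p^3(e^{1.45}-3pe^9)>p^3e^{1.44}$. Take $\gamma=p^3e^{1.44}$, and take $\delta>0$ small enough that $\gamma^\delta>e^{-0.02}$. \qed

\item Proposition \ref{nofixed} does not rule out a bound $d_{K_{t,t,t}}(G) \geq \gamma^{Ct^2}$ for every $t$, with an absolute constant $C$. To our knowledge this question from \cite{SY} is still open. It would also be interesting to determine the smallest possible $T(\gamma,\delta)$ in Theorem \ref{maintheo}.

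\item Shapira and Yuster prove their theorem for triangles, and remark that their method extends to larger cliques. We have treated only triangles. Our argument relies on the fact that deleting one class of $K_{t,t,t}$ leaves a bipartite graph, and we leave open whether larger cliques admit an equally short proof.

\end{itemize}

\end{document}
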